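\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\def\G{\Gamma}
\def\Aut{{\rm Aut}} \def\Out{{\rm Out}} \def\Sym{{\rm Sym}}
\def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}} \def\Sz{{\rm Sz}}
\def\SL{{\rm SL}} \def\SU{{\rm SU}} \def\GL{{\rm GL}}
\def\F{{\mathbb F}} \def\K{{\bf K}} \def\C{{\mathcal C}}
\def\la{\langle} \def\ra{\rangle}
\def\step#1{\medskip\noindent{\bf #1}\ }

\begin{document}
\title[$2$-distance-transitive graphs]{Finite quasiprimitive $2$-distance-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finite connected non-complete graph and let $G\leq\Aut\,\G$ be quasiprimitive on its vertices. Li and Zhou proved that if $\G$ is $(G,3)$-connected homogeneous, then $G$ has type HA, AS, PA, TW or SD, and that there are four graphs of type SD. We prove that the same five types are the only ones when $\G$ is merely $(G,2)$-distance-transitive. This answers the case $s=2$ of a question of Devillers, Giudici, Li and Praeger. We also classify the $(G,2)$-geodesic-transitive graphs of type SD. They form six infinite families, arising from the groups $\PSL(2,2^n)$, $\Sz(2^n)$ and $\PSU(3,2^n)$.
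\end{abstract}
\maketitle

\section{Introduction}

A graph is \emph{distance-transitive} if its automorphism group is transitive on the ordered pairs of vertices at each given distance. In 1987, Praeger, Saxl and Yokoyama \cite{PSY} reduced the study of the finite primitive distance-transitive graphs to affine and almost simple groups. In 1993, Praeger \cite{Pr} obtained a similar reduction for $2$-arc-transitive graphs. She extended the O'Nan--Scott theorem to \emph{quasiprimitive} groups, those in which every non-trivial normal subgroup is transitive. These groups fall into eight types, now called HA, AS, PA, TW, HS, HC, SD and CD, and exactly the first four occur for $2$-arc-transitive graphs.

A non-complete $2$-arc-transitive graph has no triangles. The following conditions allow them.

\begin{defi}
Let $\G$ be a connected non-complete graph and let $G\leq\Aut\,\G$ be vertex-transitive.
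\begin{itemize}
\item[(1)] $\G$ is \emph{$(G,s)$-distance-transitive} if it has diameter at least $s$ and, for each $i\leq s$, $G$ is transitive on the ordered pairs of vertices at distance $i$.
\item[(2)] $\G$ is \emph{$(G,2)$-geodesic-transitive} if $G$ is transitive on the arcs and on the paths $(v,u,w)$ with $v,w$ at distance $2$.
\item[(3)] $\G$ is \emph{$(G,3)$-connected homogeneous}, or \emph{$(G,3)$-CH}, if every isomorphism between connected induced subgraphs of order at most $3$ extends to an element of $G$.
\end{itemize}
\end{defi}

Condition (3) amounts to (2) together with transitivity on ordered triangles, and (2) implies (1) with $s=2$. Neither implication can be reversed, as the Johnson graph $J(7,3)$ and the Paley graph of order $13$ show.

Devillers, Giudici, Li and Praeger \cite[Question 6.6]{DGLP} asked which quasiprimitive types arise for $(G,s)$-distance-transitive graphs with $s\geq2$. Several partial answers are known. Li and Zhou \cite[Theorem 1.5]{LZ} showed that the types for $(G,3)$-CH graphs are HA, AS, PA, TW and SD, and that there are just four graphs of type SD. Jin \cite[Theorem 1.1]{Jin} obtained the same list of types for $(G,2)$-geodesic-transitive graphs in which the neighbourhood of a vertex is disconnected. Recently Jin, Koolen and Lv \cite{JKL} answered the question for $2$-distance-transitive graphs of odd order. Our first theorem settles the case $s=2$ with no further hypothesis.

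\begin{theorem}\label{th:types}
Let $\G$ be a $(G,2)$-distance-transitive graph such that $G$ is quasiprimitive on the vertices. Then $G$ is of type {\rm HA, AS, PA, TW} or {\rm SD}. Each of these five types occurs.
\end{theorem}

Thus SD is the only type which occurs here but not for $2$-arc-transitive graphs. Our second theorem determines the $2$-geodesic-transitive graphs of this type. By a \emph{Bender group} we mean one of the simple groups $\PSL(2,q)$, $\Sz(q)$, $\PSU(3,q)$ with $q=2^n\geq4$. The graphs $\G(T,\ell)$ are defined in Example~\ref{ex}.

\begin{theorem}\label{th:SD}
Let $\G$ be a $(G,2)$-geodesic-transitive graph such that $G$ is quasiprimitive on the vertices of type {\rm SD}, with socle $T^\ell$. Then $T$ is a Bender group with parameter $q$, $\ell\in\{q-1,q\}$, and $\G\cong\G(T,\ell)$. Conversely, each of these graphs is $(G,2)$-geodesic-transitive for a group $G$ of type {\rm SD} with socle $T^\ell$, which is primitive when $\ell=q$.
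\end{theorem}

The four graphs of Li and Zhou are the smallest members of four of these six families.

\begin{cor}[Li and Zhou]\label{cor}
The graphs in Theorem~\ref{th:SD} which are $(G,3)$-CH for some $G$ of type {\rm SD} are precisely those with $q=4$.
\end{cor}

\noindent{\bf Remark 1}\ We do not claim that the graphs $\G(T,\ell)$ are new. Their vertex--clique incidence graphs are locally $3$-arc-transitive graphs of the kind classified by Giudici, Li and Praeger \cite{GLP1} (see also \cite{GLP2}), and examples of type SD are given in \cite{Jin}. The content of Theorem~\ref{th:SD} is that there are no others. In particular, none has connected neighbourhoods. The theorem includes the case $({\rm SD},{\rm PA})$ of \cite[Problem 1.5(2)]{Jin}.

\medskip
\noindent{\bf Remark 2}\ The arguments of \cite{LZ} start from the fact that a vertex stabiliser has rank at most $3$ on the neighbourhood. This is not available here. We use instead an inequality for the parameters of the graph, together with strongly closed subgroups. The proofs depend on the classification of finite simple groups and on data from \cite{Atlas}, but involve no machine computation.

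\medskip
We have not been able to weaken the hypothesis of Theorem~\ref{th:SD} to that of Theorem~\ref{th:types}, and so we leave the following open.

\medskip
\noindent{\bf Problem}\ Is every $(G,2)$-distance-transitive graph with $G$ of type SD one of the graphs $\G(T,\ell)$? Does type SD occur for $(G,s)$-distance-transitive graphs with $s\geq3$?

\medskip
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:simple} collects facts about simple groups. The types HS, HC and CD are excluded in Section~\ref{sec:excl}, and type SD is treated in Section~\ref{sec:SD}. The proofs of the results above are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

All groups and graphs are finite. For a group $H$ we write $H^\#=H\setminus\{1\}$. The set of vertices at distance $i$ from $u$ is $\G_i(u)$, and $\G(u)=\G_1(u)$.

Let $\G$ be $(G,2)$-distance-transitive of valency $k$, and let $v\in\G(u)$ and $w\in\G_2(u)$. Put
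\[
b=|\G(v)\cap\G_2(u)|,\qquad c=|\G(u)\cap\G(w)|,\qquad k_2=|\G_2(u)|=kb/c .
\]
Let $\Lambda$ be the complement of the subgraph induced on $\G(u)$. It is regular of valency $b$. The first two parts of the next lemma are known; both are also used in \cite{JKL}.

\begin{lem}\label{lem:par}
Suppose that $\G$ has diameter at least $3$. Then
\begin{enumerate}
\item $k<3b$;
\item $k_2\geq k$, and equality holds only if $\G$ is a cycle or $|\G_3(u)|=1$;
\item $\Lambda$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(u_0,u_1,u_2,u_3)$ be a geodesic and put $B_i=\G(u_i)\cup\{u_i\}$. Then $|B_i\setminus B_{i+1}|=b$ and $B_0\cap B_3=\emptyset$, so $k+1\leq3b$. Part (2) follows from \cite[Theorem 1.5.5]{BCN}, and gives $c\leq b$. If $\Lambda$ is disconnected, its smallest component $Y$ satisfies $b<|Y|\leq k/2$. Two vertices of $Y$ joined in $\Lambda$ are adjacent in $\G$ to all of $\G(u)\setminus Y$. Hence $c\geq k/2>b$, a contradiction.
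\end{proof}

We next describe the groups to be studied. Throughout, $T$ is a non-abelian simple group and $X$ is a set of size $\ell\geq2$. Let $N=T^X$ be the group of functions $X\to T$, and let $D$ be the subgroup of constant functions, which we identify with $T$. Let $V$ be the set of right cosets of $D$ in $N$, and put $u=D$. The normaliser $W$ of $N$ in $\Sym(V)$ is $NW_u$, where $W_u=\Aut(T)\times\Sym(X)$. Here $(\alpha,\pi)$ sends $Df$ to the coset of the function $x^\pi\mapsto f(x)^\alpha$.

We call $G$ \emph{diagonal} if $N\leq G\leq W$. By \cite{Pr}, the four types that concern us are as follows.

\medskip
\noindent HS: $G$ is diagonal, $\ell=2$, and $G$ acts trivially on $X$.

\noindent SD: $G$ is diagonal and acts transitively on $X$.

\noindent HC and CD: $N^d\leq G\leq W\wr\Sym(d)$ in product action on $V^d$, where $d\geq2$.

\medskip
Fix $z\in X$ and represent each coset by the function in it that takes the value $1$ at $z$. Then $V$ becomes a group with identity $u$, on which $D$ acts by conjugation. An $N$-invariant graph on $V$ is a Cayley graph: if $S=\G(u)$, then $v$ and $w$ are adjacent exactly when $wv^{-1}\in S$. For $v\in V$ and $x,y\in X$, put
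\[
s_{xy}(v)=v(x)^{-1}v(y),\qquad H_v=\la s_{xy}(v)\mid x,y\in X\ra=\la v(X)\ra .
\]
The stabiliser $D_v$ is $C_T(H_v)$. If $g=(\alpha,\pi)\in W_u$, then $s_{x^\pi y^\pi}(v^g)=s_{xy}(v)^\alpha$ and $H_{v^g}=H_v^\alpha$. A direct calculation gives
\begin{equation}\label{eq:s}
s_{xy}(wv^{-1})=v(x)\,s_{xy}(w)s_{xy}(v)^{-1}\,v(x)^{-1}.
\end{equation}
Right multiplication by $f\in N$ replaces $s_{xy}$ by $f(x)^{-1}s_{xy}f(y)$. It follows that
\[
\kappa(v,w)=|\{(x,y)\in X^2\mid s_{xy}(v)=s_{xy}(w)\}|
\]
is constant on each orbital of $W$.

\begin{lem}\label{lem:diag}
Every orbit of $D$ on $V\setminus\{u\}$ has length at least $6$, and $W$ has rank at least $4$. In particular, if $G$ is diagonal, then every $(G,2)$-distance-transitive graph on $V$ has diameter at least $3$.
\end{lem}

\begin{proof}
The length of such an orbit is divisible by the size of a non-trivial class of $T$, and this size is not a prime power, by Burnside's theorem. Every cyclic subgroup of $T$ is of the form $H_v$, and $|T|$ has at least three prime divisors. As $|H_v|$ is constant on $W_u$-orbits, the rank is at least $4$.
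\end{proof}

\section{Some results on simple groups}\label{sec:simple}

Let $Q$ be a Sylow $p$-subgroup of $T$. A subgroup $E\leq Q$ is \emph{strongly closed} if $E^t\cap Q\leq E$ for all $t\in T$. We count ${}^2F_4(2)'$ among the sporadic groups, and regard ${\rm Sp}(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as groups of Lie type only through their isomorphisms with $\PSL(2,9)$, $\PSU(3,3)$ and $\PSL(2,8)$. For standard facts on simple groups we refer to \cite{Atlas,GLS}.

The first result is due to Guralnick and Robinson. See \cite{TV} for an extension and for other applications to products of classes.

\begin{prop}[{\cite[Theorem A]{GR}}]\label{GR}
If $s\in T$ has prime order $p$, then $s^ts^{-1}$ is not a $p$-element for some $t\in T$.
\end{prop}

\begin{prop}[Goldschmidt \cite{Gol}]\label{Gol}
Suppose that $T$ has a non-trivial strongly closed abelian $2$-subgroup. Then $T$ is a Bender group, or is one of $J_1$, ${}^2G_2(q)$, or $\PSL(2,q)$ with $5<q\equiv\pm3\pmod 8$.
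\end{prop}

All of these groups have one class of involutions. In those which are not Bender groups, the centraliser of an involution $s$ is $\la s\ra\times Y$, where $Y$ is simple or is dihedral of order $2j$ with $j\geq3$ odd.

\begin{prop}[{Flores and Foote \cite[Theorem 1.2]{FF}}]\label{FF}
Let $p$ be odd and let $E\leq Q$ be strongly closed of exponent $p$. Suppose that the elements of $E^\#$ are conjugate in $\Aut(T)$ up to inversion. Then one of the following holds.
\begin{itemize}
\item[(a)] $E$ contains all elements of order $p$ of $Q$, and either $Q=E$ or $Q$ is abelian.
\item[(b)] $E=Z(Q)$, and either $T=\PSU(3,p^n)$; or $p=3$ and $T={}^2G_2(q)$, $J_2$, $J_3$ or $G_2(q)$ with $3\nmid q$; or $p=5$ and $T=HS$, $McL$, $Co_2$ or $Co_3$; or $p=11$ and $T=J_4$.
\end{itemize}
\end{prop}

The list in \cite{FF} also contains a larger subgroup for ${}^2G_2(q)$ and for $J_3$. Its non-identity elements have centralisers of different orders, so our hypothesis excludes it.

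An $r'$-element of a simple group of Lie type in characteristic $r$ is \emph{regular} if its centraliser has order prime to $r$.

\begin{prop}[{Gow \cite[Theorem 2]{Gow}}]\label{Gow}
In a simple group of Lie type in characteristic $r$, the product of any two classes of regular $r'$-elements contains every non-identity $r'$-element.
\end{prop}

For the rest of this section, let $T$ be a Bender group, $\PSU(3,q)$ with $q$ odd, or ${}^2G_2(q)'$ with $q\geq3$, where $q=p^n$. Let $E=\Omega_1(Z(Q))$. We use the following standard facts.

The subgroup $E$ has order $q$, and $C_T(s)=C_T(E)$ for all $s\in E^\#$. We may identify $E$ with $\F_q$ so that $N_T(E)$ induces $\GL(1,q)$ and $N_{\Aut(T)}(E)$ induces $\G{\rm L}(1,q)$. There is an involution $\tau\in T$ with $E^\tau\ne E$ having the following properties.
\begin{itemize}
\item For each $\lambda\in\F_q^\times$, some $t_\lambda\in N_T(E)\cap N_T(E^\tau)$ induces the scalar $\lambda$ on $E$.
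\item Each automorphism normalising $E$ and $E^\tau$ is a product $\phi\delta$ of a (possibly trivial) field automorphism $\phi$ centralising $\tau$ and a diagonal automorphism $\delta$. If $\delta$ induces the scalar $\mu$ on $E$, then $\delta^\tau$ induces $\mu^{-1}$.
\end{itemize}
If $p=2$, then $\phi$ acts on $E$ as an automorphism of $\F_q$, the set $E^\#$ contains all involutions of $Q$, and $Q$ is regular on the other conjugates of $E$. Moreover, involutions in distinct conjugates of $E$ have a product of odd order greater than $1$.

\begin{lem}\label{lem:rank1}
Let $T$ be as above and let $G$ be diagonal. Suppose that $D_v=C_T(E)$ and that $S=v^D$ is $G_u$-invariant. Call $Y=v^{N_T(E)}$ and its images under $D$ the \emph{cells} of $S$. Then $G_u$ is transitive on the ordered pairs of vertices lying in different cells if and only if $p=2$ and the automorphisms $\alpha$ with $(\alpha,\pi)\in G_{uv}$ act transitively on $E^\#$.
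\end{lem}

\begin{proof}
Two vertices of $S$ lie in the same cell exactly when they have the same stabiliser in $D$, so $G_u$ permutes the cells. The cell $Y^\tau$ consists of the vertices $w_\lambda=v^{t_\lambda\tau}$, $\lambda\in\F_q^\times$.

Let $g=(\alpha,\pi)\in G_{uv}$ fix $Y^\tau$. Then $\alpha=\phi\delta$ as above. Let $\sigma\in\Aut(\F_q)$ be the field automorphism associated with the semilinear action of $\alpha$ on $E$. Then $t_\lambda^\alpha$ induces $\lambda^\sigma$ on $E$. Also $\tau^\alpha=\tau^\delta=t\tau$, where $t=\delta^{-1}\delta^\tau\in T$ induces $\mu^{-2}$. Therefore
\[
w_\lambda^{\,g}=v^{t_\lambda^\alpha\tau^\alpha}=w_{\lambda^\sigma\mu^{-2}} .
\]
If $p$ is odd, this action preserves the squares in $\F_q^\times$ and so is intransitive.

If $p=2$, then $\alpha$ acts on $E^\#$ as $\xi\mapsto\xi^\sigma\mu$. The bijection $\xi\mapsto w_{\xi^{-2}}$ identifies this action with the action on $Y^\tau$. Since $D_v$ centralises $E$ and is transitive on the cells other than $Y$, the result follows.
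\end{proof}

\section{The types HS, HC and CD do not occur}\label{sec:excl}

The product types are dealt with by counting the coordinates in which vertices differ, an idea used in \cite{PSY} and \cite{Jin}.

\begin{theorem}\label{th:prod}
Let $N^d\leq G\leq W\wr\Sym(d)$ with $d\geq2$. Then no graph on $V^d$ is $(G,2)$-distance-transitive.
\end{theorem}

\begin{proof}
Suppose that $\G$ is such a graph. Put $o=(u,\dots,u)$, and let $d_i$ be the Hamming distance between vertices at distance $i$ in $\G$, for $i=1,2$. A \emph{line} is a maximal set of vertices which differ in only one given coordinate. By Lemma~\ref{lem:diag}, the stabiliser of a line is not $2$-transitive on it.

Let $v\in\G(o)$. By Lemma~\ref{lem:diag}, the group $D^d$, which fixes $o$, can change any chosen set of those coordinates of $v$ that differ from $u$. Hence $\{1,\dots,d_1\}\subseteq\{d_1,d_2\}$. So $d_1=1$ or $(d_1,d_2)=(2,1)$.

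Assume that $d_1=1$. As $\G$ is connected and $N^d$-invariant, every line induces a connected subgraph. Two neighbours of $o$ on different lines show that $d_2=2$. Hence every line is a clique, and its stabiliser is $2$-transitive on it. This is a contradiction.

Assume that $(d_1,d_2)=(2,1)$. If two neighbours of $o$ had different supports, then after applying $D^d$ to one of them they would differ in at least three coordinates, which is impossible. So all neighbours of $o$ have the same support, and $d=2$ by connectivity. A vertex of $\G(o)\cap\G_2(v)$ shares a coordinate with $v$. By Lemma~\ref{lem:diag}, at most $k/6$ vertices of $\G(o)$ share a given coordinate with $v$. Thus $b\leq k/3$, and $\G$ has diameter $2$ by Lemma~\ref{lem:par}. Any two vertices of a line are now at distance $2$, so again its stabiliser is $2$-transitive on it.
\end{proof}

The next theorem covers type HS, and also type SD with $\ell=2$.

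\begin{theorem}\label{th:two}
Let $G$ be diagonal with $\ell=2$. Then no graph on $V$ is $(G,2)$-distance-transitive.
\end{theorem}

\begin{proof}
Suppose that $\G$ is such a graph. We identify $V$ with $T$, so that $W_u$ is generated by $\Aut(T)$ and inversion. The sets $S=\G(1)$ and $R=\G_2(1)$ are $G_u$-orbits, they are normal subsets of $T$, and $S^2\subseteq\{1\}\cup S\cup R$. Let $m$ be the common order of the elements of $R$, and let $s\in S$.

\step{Step 1.} \emph{The order of $s$ is a prime $p$, and $m$ is not a power of $p$. If $Q$ is a Sylow $p$-subgroup, then $E=(S\cap Q)\cup\{1\}$ is a strongly closed subgroup.}

If $s^j\in R$ for some $j$, then the $j$th power map, which commutes with $W_u$, sends $S$ onto $R$. So $k_2\leq k$. By Lemma~\ref{lem:par}(2), either $k=2$ or $D$ fixes a vertex of $\G_3(1)$, contrary to Lemma~\ref{lem:diag}. Induction on $j$ now gives $s^j\in S\cup\{1\}$ for all $j$. So $s$ has prime order $p$.

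By Proposition~\ref{GR}, $m$ is not a power of $p$. Hence $E$ is closed under multiplication, and it is strongly closed because $S$ is normal. Note also that
\begin{equation}\label{eq:m}
\text{every element of $S^2$ has order $1$, $p$ or $m$.}
\end{equation}

\step{Step 2.} \emph{The prime $p$ is odd.}

Suppose that $p=2$. Then $E$ is elementary abelian, so $T$ is listed in Proposition~\ref{Gol} and $S$ is the set of all involutions. A Bender group has dihedral subgroups of order $2(q-1)$, and of order $2(q+1)$ or $2(q+\sqrt{2q}+1)$. In the other groups, $C_T(s)=\la s\ra\times Y$, and $Y$ has two involutions whose product has odd order $j>1$. Then $S^2$ has elements of orders $j$ and $2j$. In each case \eqref{eq:m} fails.

\step{Step 3.} \emph{Let $\chi$ be an irreducible character of $T$ of $p$-defect zero, and let $e$ be the length of its orbit under $\Aut(T)$ and complex conjugation. Then}
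\begin{equation}\label{eq:chi}
k<3e\chi(1)<3\sqrt{2|\Out(T)||T|}.
\end{equation}

Writing $\widehat A$ for the sum of a subset $A$ in the group algebra, we have
\[
\widehat S^{\,2}=k+(k-1-b)\widehat S+c\widehat R .
\]
As $\chi$ vanishes on $S$, its central character gives
\[
\sum_{y\in R}\chi(y)=-k\chi(1)/c=-k_2\chi(1)/b .
\]
The same holds for each character in the orbit of $\chi$. The sum of these $e$ characters is constant on $R$, so its value there is $-e\chi(1)/b$. This number is an algebraic integer, whence $b\leq e\chi(1)$. Now use $k<3b$, $e\chi(1)^2<|T|$ and $e\leq2|\Out(T)|$.

\step{Step 4.} \emph{The final contradiction.}

Proposition~\ref{FF} applies to $E$. In its case (a), $S$ is the set of all elements of order $p$. We consider five cases.

\smallskip
\emph{Case 1: $T$ is alternating.} Here (a) holds. If $p=3$, then products of two $3$-cycles have orders $2$ and $5$. If $p\geq5$, take $s=(1\,2\,\cdots\,p)$. Then $s^{-1}s^t$ has order $3$ for $t=(1\,2)$ and order $2$ for $t=(1\,3)$. So \eqref{eq:m} fails.

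\smallskip
\emph{Case 2: {\rm(b)} holds, $p=3$, and $T=\PSU(3,3)$, $J_2$ or $G_2(q)$.} Here $T$ has a subgroup $\PSU(3,3)$, and we may assume that its Sylow $3$-subgroup $P\cong3^{1+2}$ lies in $Q$. We have $Z(P)=E$. This is clear in the first two cases, where $P=Q$. In the third, $Q$ lies in a subgroup $\SL(3,q)$ or $\SU(3,q)$ with centre $E$, and $P$ is absolutely irreducible in it. Hence $S$ contains the transvections of $\PSU(3,3)$. Two non-commuting transvections $s,s'$ generate $\SL(2,3)$, and $ss'$, $s^{-1}s'$ have orders $4$ and $6$ in some order. So \eqref{eq:m} fails.

\smallskip
\emph{Case 3: $T$ is of Lie type in characteristic $p$.} Applying \eqref{eq:chi} to the Steinberg character gives $k<3|Q|$. In (a), $S\cup\{1\}$ is the set of all unipotent elements, so $k=|Q|^2-1$ by Steinberg's theorem. This is impossible as $|Q|\geq5$. In (b), $|Q|=q^3$ and $k=(q^3+1)(q-1)$. So $T=\PSU(3,3)$, which belongs to Case 2.

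\smallskip
\emph{Case 4: $T$ is of Lie type in characteristic $r\neq p$.} By the previous cases we may assume that (a) holds and that $T$ is not alternating. If $T\cong\PSL(2,7)$, then $p=3$ by Case 3, and we take $r=7$.

Suppose that $s$ is regular. By Proposition~\ref{Gow} and \eqref{eq:m}, every non-identity $r'$-element has order $p$ or $m$. Hence $m$ is prime and $|T|$ has exactly three prime divisors. So $T$ is one of $\PSL(2,7)$, $\PSL(2,8)$, $\PSL(2,17)$, $\PSL(3,3)$, $\PSU(3,3)$, $\PSU(4,2)$ (see \cite{Her}). Each of these has an $r'$-element of order $4$ or $9$, a contradiction.

So $s$ is not regular. By the Borel--Tits theorem it lies in a proper parabolic subgroup, whose unipotent radical it does not centralise. Hence $S^2$ contains a non-trivial $r$-element, and $m$ is a power of $r$.

Let $M$ be a simple section of $T$ of least order subject to being of Lie type in characteristic $r$ and having order divisible by $p$. We claim that $M$ has a regular element of order $p$. Suppose not.

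If $M$ has Lie rank $1$, then $M=\PSU(3,q)$ with $p\mid q+1$, since in all other cases the $r'$-elements of order $p$ are regular. Then $q\geq4$, and the section $\PSL(2,q)$ contradicts minimality.

If $M$ has rank at least $2$, then $p$ divides the order of a proper Levi subgroup. A Cartan subgroup of $M$ is generated by its intersections with the Levi components of rank $1$. So $p$ divides the order of a component $M_1$ of some proper Levi subgroup. By minimality $M_1$ is not quasisimple, so it has type $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$ or $B_2(2)$. (Type ${}^2B_2(2)$ arises only in ${}^2F_4(2)$.) Type $A_1(3)$ is impossible because $p\neq2,r$. Type $B_2(2)$ is impossible because it contains $\PSL(2,4)$, whose order has the same prime divisors. Thus $p=3$ and $M$ is defined over $\F_2$. Then $M$ involves $\PSL(3,2)$ or $\PSL(2,4)$, and so $M=\PSL(3,2)$. In this group the elements of order $3$ are regular. This proves the claim.

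By Proposition~\ref{Gow}, $M$ has two elements of order $p$ whose product has prime order different from $p$ and $r$. They lift to elements of order $p$ of $T$. This is clear if $Q$ has exponent $p$. If $Q$ is abelian, write $M=L/L_0$ with $L$ minimal. Then $L_0$ is nilpotent, and $L$ is perfect and generated by its Sylow $p$-subgroups. So $O_p(L_0)\leq Z(L)\cap L'$, and transfer gives $O_p(L_0)=1$, as required. Hence $S^2$ has an element whose order is divisible by a prime other than $p$ and $r$, contrary to \eqref{eq:m}.

\smallskip
\emph{Case 5: $T$ is sporadic.} By \cite[Corollary 2]{GO}, $T$ has a character of $p$-defect zero unless $p=3$ and $T=Suz$ or $Co_3$. When such a character exists, \eqref{eq:chi} and $k\geq|T:C_T(s)|$ give
\begin{equation}\label{eq:spor}
|T|<18\,|\Out(T)|\,|C_T(s)|^2\leq36\,|C_T(s)|^2 .
\end{equation}
For $p\geq5$, the centraliser orders in \cite{Atlas} show that $36|C_T(s)|^2\leq|T|$ unless $(T,p)=(J_2,5)$. This pair does not occur in (b). Nor does it satisfy (a), because $J_2$ has elements of order $5$ with centralisers of orders $300$ and $50$.

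Let $p=3$. By Case 2, either $T=J_3$ and $s\in Z(Q)$, or all elements of order $3$ have centralisers of the same order. By \cite{Atlas} the possibilities are as follows.
\[
\begin{array}{c|ccccc}
T&M_{11}&M_{22}&M_{23}&J_1&J_3\\
|C_T(s)|&18&36&180&30&243\\ \hline
T&J_4&HS&Ru&O'N&{}^2F_4(2)'\\
|C_T(s)|&2661120&360&2160&3240&108
\end{array}
\]
Each of them violates the first inequality in \eqref{eq:spor}.
\end{proof}

\section{Quasiprimitive $2$-geodesic-transitive graphs of type SD}\label{sec:SD}

We begin with the examples.

\begin{exam}\label{ex}
Let $T$ be a Bender group and let $E$ be the centre of a Sylow $2$-subgroup $Q$. Let $X=E$ or $E^\#$, so that $\ell=q$ or $q-1$, and let $f\in T^X$ be the inclusion map. Define $\G(T,\ell)$ to be the graph on $V$ in which $Dg$ and $Dg'$ are adjacent when $g'g^{-1}\in DfD$. It is undirected since $f^2=1$. A subgroup of $N$ containing $D$ consists of the functions which are constant on the parts of some partition of $X$. As $f$ is injective, $\la D,f\ra=N$, and so the graph is connected.

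Let $G$ be generated by $N$, the pairs $(\alpha,\alpha|_X)$ with $\alpha\in N_{\Aut(T)}(E)$, and, if $X=E$, the translations of $X$. The added generators fix both $u$ and $v=Df$, so $G$ preserves the graph. It is transitive on $X$, and hence is of type SD. If $\ell=q$, then $G$ is $2$-transitive on $X$, and so is primitive on $V$.

The neighbourhood of $u$ is $S=v^D$, and $D_v=C_T(E)$. The cell containing $v$ is $\{D(\lambda f)\mid\lambda\in\F_q^\times\}$. It is a clique, because $(\lambda f)(\mu f)^{-1}=(\lambda+\mu)f$. Vertices in different cells are non-adjacent by \eqref{eq:s}, because involutions in distinct conjugates of $E$ have a product of odd order. Thus $S$ induces $(|Q|+1)\K_{q-1}$. By Lemma~\ref{lem:rank1}, $\G(T,\ell)$ is $(G,2)$-geodesic-transitive.
\end{exam}

The remainder of this section proves the following converse.

\begin{theorem}\label{th:conv}
Let $G$ be diagonal with $\ell\geq3$, and let $\G$ be a $(G,2)$-geodesic-transitive graph on $V$. Then $T$ is a Bender group, $\ell\in\{q-1,q\}$ and $\G\cong\G(T,\ell)$.
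\end{theorem}

We assume these hypotheses and put $S=\G(u)$. Call two vertices of $S$ \emph{opposite} if they are distinct and non-adjacent. Then $G_u$ is transitive on the ordered opposite pairs. So a $G_u$-invariant property of one opposite pair is shared by all of them. The opposite pairs are the edges of $\Lambda$. By Lemmas~\ref{lem:par} and~\ref{lem:diag}, $\Lambda$ is connected and $k<3b$.

\begin{lem}\label{lem:a}
If $v,w\in S$ are opposite and $D_v=D_w$, then $D_v=1$.
\end{lem}

\begin{proof}
The ends of every edge of $\Lambda$ have the same stabiliser in $D$. So all vertices of $S$ do, and $D_v$ is a proper normal subgroup of $D$.
\end{proof}

\begin{lem}\label{lem:b}
Suppose that the groups $H_v$, $v\in S$, are abelian. Then they are elementary abelian $p$-groups for some prime $p$. Distinct $v,w\in S$ are adjacent if and only if $s_{xy}(w)s_{xy}(v)^{-1}$ is a $p$-element for all $x,y\in X$. Moreover, some $D$-orbit contains an opposite pair.
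\end{lem}

\begin{proof}
Let $v\in S$ and $C=D_v\geq H_v\neq1$. The vertices of $S$ with stabiliser $C$ take their values in $Z(C)$, and are pairwise adjacent by Lemma~\ref{lem:a}. If $w,w'$ are two of them, then $w'w^{-1}\in S$ is fixed by $C$. Its stabiliser has order $|C|$, and so equals $C$. Hence these vertices, together with $u$, form a subgroup of $V$. The order of each non-identity element of this subgroup is the exponent of $H_v$. So this exponent is a prime $p$.

By \eqref{eq:s}, adjacent pairs satisfy the stated condition. By Proposition~\ref{GR}, some pair $(v,v^t)$ does not. This pair is opposite, and therefore no opposite pair satisfies the condition.
\end{proof}

In the situation of Lemma~\ref{lem:b}, if $v,w\in S$ and $\la H_v,H_w\ra$ is a $p$-group, then $v$ and $w$ are equal or adjacent. Hence, for each Sylow $p$-subgroup $Q$ of $T$,
\[
Z_Q=\{u\}\cup\{v\in S\mid H_v\leq Q\}
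\]
is a non-trivial $p$-subgroup of $V$, normalised by $Q$.

\begin{lem}\label{lem:c}
The group $D$ is transitive on $S$. For $x\neq y$, the set $\C_{xy}=\{s_{xy}(v)\mid v\in S\}$ is a non-trivial conjugacy class of $T$, and $s_{xy}(w)s_{xy}(v)^{-1}\in\C_{xy}$ whenever $v,w$ are adjacent.
\end{lem}

\begin{proof}
Suppose that $H_v$ is non-abelian, and choose $s=s_{xy}(v)\notin D_v$. Then $v^s\neq v$. The vertices $v$ and $v^s$ have the same value of $s_{x'y'}$ when $s_{x'y'}(v)=1$, and also when $(x',y')=(x,y)$. So $\kappa(v,v^s)>\kappa(u,v)$, and $v,v^s$ are opposite.

Together with Lemma~\ref{lem:b}, this shows that in all cases some edge of $\Lambda$ lies in a $D$-orbit. Hence every edge does, and $D$ is transitive on $S$. Thus $\C_{xy}$ is a class. It is non-trivial because $S$ generates $V$. The last assertion follows from \eqref{eq:s}.
\end{proof}

Say that $v$ and $w$ \emph{agree} if $s_{xy}(v)=s_{xy}(w)$ for some $x\neq y$. By Lemma~\ref{lem:c}, adjacent vertices do not agree, and each $v\in S$ is an injective function.

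In the next proof we twice use the following fact. If $p\in\{2,3\}$ and the elements $s$, $s'$, $s's$, $s's^{-1}$ all have order $p$, then $\la s,s'\ra$ is a $p$-group, of order dividing $4$ or $27$.

\begin{lem}\label{lem:d}
No two distinct vertices of $S$ agree. Consequently $C_T(s_{xy}(v))=D_v$ for all $v\in S$ and $x\neq y$, and $H_v$ is abelian.
\end{lem}

\begin{proof}
If $t$ centralises $s_{xy}(v)$, then $v$ and $v^t$ agree. So the second assertion follows from the first. Suppose that the first is false. Then distinct vertices of $S$ are opposite if and only if they agree.

\step{Case 1.} \emph{The groups $H_v$ are non-abelian.}

Choose $s=s_{xy}(v)\notin D_v$. Then $v$ and $v^s$ are opposite, and $s$ centralises $D_v$. So $D_v=1$ by Lemma~\ref{lem:a}, and $k=|T|$. Let $U$ be the set of $t\in T$ such that $v^t$ is opposite to $v$. Then $|U|=b>|T|/3$, and $U$ is the union of the sets $C_T(s_{x'y'}(v))^\#$ with $x'\neq y'$. In particular $s\in U$.

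The automorphisms $\alpha$ with $(\alpha,\pi)\in G_{uv}$ are transitive on $U$. As $U$ is a union of sets of the form $H^\#$ with $H\leq T$, its elements have prime order $p$. By transitivity, $C_T(t)^\#\subseteq U$ for every $t\in U$. Hence $U$ meets the centre of a Sylow $p$-subgroup, and the centraliser of each element of $U$ is a Sylow $p$-subgroup. With $Q=C_T(s)$ we obtain
\[
|T|/3<b\leq|T:N_T(Q)|\,(|Z(Q)|-1).
\]
So $|N_T(Q):Z(Q)|<3$, and $Q$ is abelian. By Burnside's transfer theorem $|N_T(Q):Q|=2$, so $p$ is odd. Also
\begin{equation}\label{eq:half}
b\leq|T|/2-|T:N_T(Q)|<|T|/2-1 .
\end{equation}

An involution $t\in N_T(Q)$ centralises no element of $Q^\#$, so it inverts $Q$. Since $N_T(Q)$ controls fusion in $Q$, we have $s^T\cap Q=\{s,s^{-1}\}$. As $t\notin U$, the vertices $v$ and $v^t$ are adjacent. By Lemma~\ref{lem:c}, $s^{-2}=s^ts^{-1}\in s^T$, which forces $p=3$.

Let $s'\in s^T$. If both $s's^{-1}$ and $s'^{-1}s^{-1}$ had order $3$, then $\la s,s'\ra$ would be a $3$-group, and so abelian. This would give $s'=s^{\pm1}$, which is absurd. Thus $s^ts^{-1}$ has order $3$ for at most half of the elements $t\in T$. By Lemma~\ref{lem:c}, $k-1-b\leq|T|/2$. This contradicts \eqref{eq:half}.

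\step{Case 2.} \emph{The groups $H_v$ are abelian.}

Let $p$ be as in Lemma~\ref{lem:b}. We first show that if $v,v'\in S$ are distinct and $[H_v,H_{v'}]=1$, then no $w\in S$ is opposite to both. Otherwise, write
\[
s=s_{xy}(w)=s_{xy}(v),\qquad s'=s_{x'y'}(w)=s_{x'y'}(v'),
\]
with $x\neq y$ and $x'\neq y'$. The group $L=C_T(s)\cap C_T(s')$ contains $H_v$, $H_{v'}$ and $H_w$. Choose $t\in L$ such that $H_w^t$ lies in a Sylow $p$-subgroup of $L$ containing $H_vH_{v'}$. Then $w^t$ is equal or adjacent to each of $v,v'$, and it agrees with each of them. So $v=w^t=v'$, a contradiction.

Since $k<3b$, it follows that $S$ does not contain three vertices whose groups $H_v$ commute pairwise. Let $Q$ be a Sylow $p$-subgroup. It fixes some $v\in Z_Q^\#$, and then $H_v\leq Z(Q)$. If $v'\in Z_Q\setminus\la v\ra$, then $v,v',vv'$ would be three such vertices. Hence $Z_Q=\la v\ra$, and for the same reason $p\leq3$.

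Fix $x\neq y$ and put $s=s_{xy}(v)$. Suppose that $s'=s_{xy}(w)\in Q$ with $w\in S$. Both $H_v$ and $H_w$ lie in $C_T(s')$, so $\la H_v,H_w^t\ra$ is a $p$-group for some $t\in C_T(s')$. As $|Z_{Q'}|=p$ for every Sylow $p$-subgroup $Q'$, we get $w^t\in\la v\ra$, and so $s'\in\la s\ra$. Therefore two elements of $\C_{xy}$ which generate a $p$-group are equal or mutually inverse.

Now suppose that $w\in S$ is adjacent to both $v$ and $v^{-1}$, and put $s'=s_{xy}(w)$. By Lemma~\ref{lem:c}, $s's^{-1}$ and $s's$ have order $p$. So $\la s,s'\ra$ is a $p$-group and $s'=s^{\pm1}$, which is absurd. Hence every $w\in S$ agrees with $v$ or with $v^{-1}$. It follows that $H_v\cap H_v^t\neq1$ for all $t\in T$. But by Zenkov's theorem \cite[Theorem 2.18]{Is}, an abelian subgroup of $T$ meets one of its conjugates trivially.
\end{proof}

From now on, $p$ is the prime given by Lemma~\ref{lem:b}, and $x\in X\setminus\{z\}$ is fixed. Note that $v(x)=s_{zx}(v)$. By Lemma~\ref{lem:d}, the map $v\mapsto v(x)$ is a bijection from $S$ to $\C_{zx}$, and $v(x)$ commutes with $w(x)$ if and only if $[H_v,H_w]=1$.

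\begin{lem}\label{lem:e}
Distinct vertices $v,w\in S$ are adjacent if and only if $[H_v,H_w]=1$.
\end{lem}

\begin{proof}
If $[H_v,H_w]=1$, then $v,w$ are adjacent by Lemma~\ref{lem:b}. Conversely, let $v,w$ be adjacent. As $H_v$ is abelian, each $s_{x'y'}(v^{-1})$ equals $s_{x'y'}(v)^{-1}$, and likewise for $w$. So $v^{-1}$ and $w^{-1}$ also satisfy the criterion of Lemma~\ref{lem:b}. Hence both $h=wv^{-1}$ and $h'=v^{-1}w$ lie in $S$.

Since $\ell\geq3$, we may choose $y\in X\setminus\{x,z\}$. We have $h'(x)=h(x)^{v(x)}$ and $h'(y)=h(y)^{v(y)}$. By Lemma~\ref{lem:d}, $h'$ is the image of $h$ under each of the elements $v(x)$ and $v(y)$ of $D$. Thus $s=v(x)v(y)^{-1}=s_{yx}(v)$ centralises $h(x)=w(x)v(x)^{-1}$, and therefore centralises $w(x)$. By Lemma~\ref{lem:d} again, $w(x)\in C_T(s)=C_T(H_v)$, and so $[H_v,H_w]=1$.
\end{proof}

\begin{lem}\label{lem:f}
Let $Q$ be a Sylow $p$-subgroup of $T$. Then $E=\{v(x)\mid v\in Z_Q\}$ is an elementary abelian strongly closed subgroup of $Q$, and $E^\#=\C_{zx}\cap Q$.
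\end{lem}

\begin{proof}
By Lemma~\ref{lem:e}, $Z_Q$ is elementary abelian, and hence so is $E$. It remains to show that if $w\in S$ and $s=w(x)\in Q$, then $w\in Z_Q$.

Suppose that $s$ centralises $Z_Q$. Then $H_w$ commutes with $H_v$ for all $v\in Z_Q$. So $Z_Q\cup\{w\}\subseteq Z_{Q'}$ for some Sylow $p$-subgroup $Q'$. As $|Z_{Q'}|=|Z_Q|$, we get $w\in Z_Q$.

Otherwise there is $v\in Z_Q$ such that $v_0=v^{-1}v^s$ is non-trivial and is fixed by $s$. Then $H_{v_0}$ centralises $L=\la H_v,H_w\ra$, and $[H_v,s]\leq H_{v_0}$. Hence the $L$-conjugates of $s$ lie in $sH_{v_0}$ and commute with one another. So the $L$-conjugates of $H_w$ commute with one another, and $L$ is a $p$-group. By Lemmas~\ref{lem:b} and~\ref{lem:e}, $[H_v,H_w]=1$. Thus $s$ fixes $v$, a contradiction.
\end{proof}

\begin{lem}\label{lem:g}
We have $p=2$.
\end{lem}

\begin{proof}
Suppose that $p$ is odd. Since $E$ is abelian, Proposition~\ref{FF} gives $E\leq Z(Q)$, for every choice of $Q$.

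We first show that opposite vertices $w,w'$ are conjugate under $L=\la H_w,H_{w'}\ra$. By Lemma~\ref{lem:b}, $L$ is not a $p$-group. So $H_w$ does not commute with all of its $L$-conjugates, and $w^t$ is opposite to $w$ for some $t\in L$. The subgroup $\la H_w,H_{w^t}\ra$ of $L$ has order $|L|$, by transitivity on opposite pairs, and so it contains $t$. Thus the assertion holds for the pair $(w,w^t)$, and hence for every opposite pair.

Suppose that some $v\in S$ is adjacent to both members of an opposite pair $w,w'$. By Lemma~\ref{lem:e}, $vw$ lies in $S$ and is opposite to $w'$, and $H_w,H_{w'},H_{vw}\leq D_v$. So $w$ and $vw$ are conjugate under $D_v$. Choose $Q\geq H_vH_w$. Then $Q\leq D_v$, and $w(x)$ and $v(x)w(x)$ lie in $Z(Q)$. By Burnside's fusion lemma, $w(x)^t=v(x)w(x)$ for some $t\in N_{D_v}(Q)$. As $t$ centralises $v(x)$, it induces on $Z(Q)$ an automorphism of order divisible by $p$. This is impossible, since $N_T(Q)$ acts on $Z(Q)$ as a $p'$-group.

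Hence $S$ induces a disjoint union of cliques, namely the sets $Z_Q^\#$. The group $G_u$ is $2$-transitive on these cliques, and the group it induces has socle $T$. The stabiliser in $T$ of a clique is $N_T(E)$, which has the normal $p$-subgroup $E$. By the list of $2$-transitive groups \cite{Cam}, $T$ is $\PSL(d,q)$, $\PSU(3,q)$ or ${}^2G_2(q)'$ in its natural action, with $q$ a power of $p$.

For $\PSL(d,q)$, the only non-trivial normal $p$-subgroup of the stabiliser is the unipotent radical. It is not central in $Q$ if $d\geq3$, and it meets two non-trivial classes if $d=2$. So this case does not occur. In the other two cases $E=\Omega_1(Z(Q))$ and the cliques are the cells of $S$, contrary to Lemma~\ref{lem:rank1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Lemmas~\ref{lem:f} and~\ref{lem:g}, $T$ is listed in Proposition~\ref{Gol}. Let $v\in Z_Q^\#$. By Lemma~\ref{lem:d}, $H_v$ lies in the centre of the centraliser of the involution $v(x)$. Also $|H_v|\geq\ell\geq3$, as $v$ is injective. Hence $T$ is a Bender group.

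Now $H_v\leq E=Z(Q)$ and $D_v=C_T(E)$. By Lemma~\ref{lem:e}, two vertices of $S$ are opposite exactly when they lie in different cells. Identify $E$ with $\F_q$, and let $F=v(X)\subseteq E$.

If $(\alpha,\pi)\in G_{uv}$, then there is $\eta\in E$ such that $v(y^\pi)=v(y)^\alpha+\eta$ for all $y\in X$. The maps $\xi\mapsto\xi^\alpha+\eta$ obtained in this way form a subgroup $A$ of ${\rm A}\G{\rm L}(1,q)$ which preserves $F$. By Lemma~\ref{lem:rank1}, its image $A_0$ in $\G{\rm L}(1,q)$ is transitive on $E^\#$. So $A$ contains either all translations or only the trivial one.

In the first case $F=E$. In the second case $A\cong A_0$. Since $|A_0|\geq q-1>n$, the group $A_0\cap\GL(1,q)$ is non-trivial. Its preimage in $A$ is a normal cyclic subgroup with a unique fixed point $\xi_0$. Hence $A$ fixes $\xi_0$ and is transitive on $E\setminus\{\xi_0\}$. So $F=E$ or $F=E\setminus\{\xi_0\}$.

After translating $F$ and relabelling $X$, the vertex $v$ is therefore the coset of the inclusion map of $E$ or of $E^\#$. As $S=v^D$, we conclude that $\G\cong\G(T,\ell)$.
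\end{proof}

\section{Proofs of Theorems~\ref{th:types} and~\ref{th:SD}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:types}]
Theorem~\ref{th:prod} excludes the types HC and CD, and Theorem~\ref{th:two} excludes HS. Example~\ref{ex} provides graphs of type SD. Non-complete $(G,3)$-CH graphs of types HA, AS, PA and TW exist by \cite[Theorem 1.5(3)]{LZ}, and they are $(G,2)$-distance-transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SD}]
By Theorem~\ref{th:two} we have $\ell\geq3$, and so Theorem~\ref{th:conv} applies. The converse was established in Example~\ref{ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\G$ and $G$ be as in Theorem~\ref{th:SD}. Then $\G$ is $(G,3)$-CH exactly when $G_{uv}$ is transitive on the common neighbours of $u$ and $v$. These are the $q-2$ vertices $v^{t_\lambda}$ with $\lambda\neq1$. An element $(\alpha,\pi)\in G_{uv}$ sends $v^{t_\lambda}$ to $v^{t_{\lambda^\sigma}}$, where $\sigma\in\Aut(\F_q)$ is associated with $\alpha$. So transitivity requires $q-2\leq n$, that is, $q=4$. For $q=4$, the group $G$ of Example~\ref{ex} interchanges the two common neighbours.
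\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{Cam} P. J. Cameron, Finite permutation groups and finite simple groups, \emph{Bull. London Math. Soc.} 13 (1981), 1--22.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DGLP} A. Devillers, M. Giudici, C. H. Li and C. E. Praeger, Locally $s$-distance transitive graphs, \emph{J. Graph Theory} 69 (2012), 176--197.

\bibitem{FF} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} 222 (2009), 453--484.

\bibitem{GLP1} M. Giudici, C. H. Li and C. E. Praeger, Locally $s$-arc transitive graphs with two different quasiprimitive actions, \emph{J. Algebra} 299 (2006), 863--890.

\bibitem{GLP2} M. Giudici, C. H. Li and C. E. Praeger, A new family of locally $5$-arc transitive graphs, \emph{European J. Combin.} 28 (2007), 533--548.

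\bibitem{Gol} D. M. Goldschmidt, $2$-fusion in finite groups, \emph{Ann. of Math.} 99 (1974), 70--117.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} 348 (1996), 331--347.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, On extensions of the Baer--Suzuki theorem, \emph{Israel J. Math.} 82 (1993), 281--297.

\bibitem{Her} M. Herzog, On finite simple groups of order divisible by three primes only, \emph{J. Algebra} 10 (1968), 383--388.

\bibitem{Is} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., Providence, 2008.

\bibitem{Jin} W. Jin, Vertex quasiprimitive two-geodesic transitive graphs, arXiv:2106.12357.

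\bibitem{JKL} W. Jin, J. H. Koolen and C. Lv, Comparing classes of highly symmetric graphs: from $2$-arc-transitive to $2$-distance-transitive, arXiv:2508.02010.

\bibitem{LZ} C. H. Li and J.-X. Zhou, Finite $3$-connected homogeneous graphs, arXiv preprint, 2018.

\bibitem{Pr} C. E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, \emph{J. London Math. Soc.} 47 (1993), 227--239.

\bibitem{PSY} C. E. Praeger, J. Saxl and K. Yokoyama, Distance transitive graphs and finite simple groups, \emph{Proc. London Math. Soc.} 55 (1987), 1--21.

\bibitem{TV} H. P. Tong-Viet, Orders of commutators and products of conjugacy classes in finite groups, arXiv:2507.10882.

\end{thebibliography}
\end{document}
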